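\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\dx}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\Zw}{\mathscr{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{de}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\small
\title{The Inequivalence of Moyal and Wick-Voros Twisted Fields\\ Holds Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moyal and Wick-Voros planes are $*$-isomorphic, yet Balachandran and Martone found that twisted quantum fields on them have different one-loop self-energies. We prove that the two theories are inequivalent at every coupling. For the Wick-Voros vertex of that calculation, we construct infinite-volume Euclidean states in every dimension $d\ge2$ and for every stable polynomial interaction. We show that no such state is reflection positive, and that no invertible linear redefinition of the field makes it so. A nonlinear redefinition built from smeared fields can be reflection positive only if it is Gaussian up to a time-independent part. The interacting Moyal theory is therefore out of reach of all these maps. We also classify the theories up to linear equivalence: the noncommutativity parameters, the mass and the interaction are complete invariants. For the opposite sign of the symmetric part of the twist, we show that convex quartic lattice actions have only Gaussian continuum limits.
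\end{abstract}
\maketitle

\section{INTRODUCTION}

Localizing an event very sharply takes so much energy that gravity can no longer be ignored. This observation \cite{DFR} motivates the study of spacetimes whose coordinates obey
\begin{equation}\label{CR}
[\widehat x_\mu,\widehat x_\nu]=i\theta_{\mu\nu}.
\end{equation}
The Moyal and Wick-Voros products are two $*$-isomorphic realizations of (\ref{CR}), and each admits a twisted action of the Poincar\'e group \cite{Chaichian}. One may ask whether a quantum field can tell them apart.

Balachandran and Martone \cite{BM} argued that a twisted (``dressed'') field can. In the Moyal case the dressing cancels the $*$-product in the interaction \cite{BPQ}. In the Wick-Voros case a Gaussian factor survives at each vertex, and they exhibited it in the tadpole diagram in two dimensions. Later work \cite{BIMM,BIMM2} studied a non-unitary dressing and found obstructions involving the adjoints and normalization of asymptotic fields. These arguments concern free fields or perturbation theory. The tadpole, moreover, is cancelled by normal ordering, and factors on external lines can be changed by redefining the field. They leave open whether the full theories could agree after a change of parameters and variables.

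In this paper we answer this question for the Euclidean theory defined by the Feynman rules of \cite{BM}. We construct it at every coupling (Theorem~\ref{exist}) and determine when two theories of this kind are linearly equivalent (Theorem~\ref{class}). Our main result, Theorem~\ref{main}, is that the Wick-Voros theory violates reflection positivity \cite{OS,GJ}, the Euclidean form of positivity of the norm and of the energy, and that the violation survives field redefinitions. The Moyal theory is reflection positive. Theorem~\ref{triv} treats the other sign of the Wick-Voros twist.

The closest result known to us is that of Bailleul, Dang, Ferdinand, Leclerc and Lin \cite{BDFLL}. They show that a smeared field in a $\phi^4$ measure with momentum and volume cutoffs is not reflection positive at small coupling. Their proof is by continuity from the free case and does not reach large coupling \cite{Lin}. Other negative results \cite{Arici,Asorey,HS} are tests on a modified free propagator. Here the free propagator of the field is reflection positive, so the violation has to come from the interaction. Our argument works in infinite volume and needs no small parameter.

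There is no conflict with the equivalence found in \cite{GLV,Varshovi} (see also \cite{Basu}). In the field theories considered there the kinetic term also contains the $*$-product, and the propagators then cancel the Gaussian vertex factors.

\section{On Twists and Form Factors}

We work on $\R^d$, $d\ge2$, with coordinates $x_0,\dots,x_{d-1}$ and Euclidean scalar products. We take $\theta_{\mu\nu}$ of maximal rank, with $2\times2$ blocks $\theta_j\epsilon$, where $\theta_j>0$ and $1\le j\le\lfloor d/2\rfloor$. Put
\begin{equation}
e_p(x)=\e^{ip\cdot x},\qquad p\wedge q=p_\mu\theta_{\mu\nu}q_\nu,\qquad p\cdot Qp=\sum_j\theta_j\,(p_{2j-2}^2+p_{2j-1}^2).
\end{equation}

Let $k(p)$ be a positive even function with $k(0)=1$, and let $K$ be the operator $e_p\mapsto k(p)e_p$. The product
\begin{equation}\label{star}
e_p*_ke_q=\e^{-\frac i2p\wedge q}\,\frac{k(p)k(q)}{k(p+q)}\,e_{p+q}
\end{equation}
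realizes (\ref{CR}). For $k=1$ it is the Moyal product, and ${\rm T}=K^{-1}$ is a $*$-isomorphism from the Moyal product to $*_k$. Two choices go under the name of Wick-Voros:
\begin{equation}\label{kpm}
k_-(p)=\e^{-\frac14p\cdot Qp},\qquad k_+(p)=\e^{+\frac14p\cdot Qp}.
\end{equation}
The map T, the vertex and the self-energy in \cite{BM} correspond to the damped factor $k_-$. The twist as displayed there, and the product of \cite{GLV}, correspond to the growing factor $k_+$. We treat $k_-$ first and return to $k_+$ in section~\ref{sec:plus}.

We recall how the dressing acts \cite{BM}. Write the undressed field as $\phi=\int\dx^dp\,\tilde\phi(p)e_p$, and fix the sign of the momentum operator by $[P_\mu,\tilde\phi(p)]=p_\mu\tilde\phi(p)$. The dressed field $\phi_\theta$ has modes $\tilde\phi(p)\e^{\frac i2p\wedge P}$. Moving the exponentials to the right in a product of dressed fields cancels the phases in (\ref{star}), while the factors of $k$ telescope to $\prod_ak(p_a)/k(\sum_ap_a)$. Integration sets $\sum_ap_a=0$, so that
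\begin{equation}
\int\dx^dx\ \underbrace{\phi_\theta*_k\cdots*_k\phi_\theta}_{n}=\int\dx^dx\ (K\phi)^n .
\end{equation}
The free propagator is not deformed. The Euclidean Feynman rules are thus those of the action
\begin{equation}\label{action}
S(\phi)=\tfrac12(\phi,C^{-1}\phi)+\int\dx^dx\ V(\chi(x)),\qquad\chi=K\phi,\qquad C=(-\nabla^2+m^2)^{-1}.
\end{equation}
Here $m>0$, and $V$ is a real polynomial of even degree $r\ge4$ with leading coefficient $v>0$. Normal-ordered and double-well interactions are included. The dressing is the same for every $k$, so we compare theories through the undressed field. The free propagator of $\chi$ is
\begin{equation}
D(p)=\frac{k(p)^2}{p^2+m^2}.
\end{equation}

Let $\Sw$ be the real Schwartz space. A \emph{multiplier} is an operator $B:e_p\mapsto b(p)e_p$ whose symbol is smooth, obeys $b(-p)=\overline{b(p)}$, and has all derivatives polynomially bounded. The multipliers are exactly the continuous linear maps of $\Sw'$ which commute with translations. We write $B^T$ for the transpose, and $c$ for constants which may change from line to line.

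\begin{de}
A multiplier is {\bf soft} if, for some $c,\delta>0$, every derivative of its symbol is bounded by a polynomial times $\exp(-c|p_0|^{1+\delta})$. The data $(k,m,V)$ are {\bf admissible} if $K$ is soft and $D(p)\le c\prod_\mu(1+p_\mu^2)^{-1}$.
\end{de}
The factor $k_-$ is admissible in both even and odd dimensions.

\section{The Euclidean States of a Twisted Theory}

Let $\Omega$ be the linear space of those $\phi\in\Sw'$ for which $\chi=K\phi$ is a function with $\int|\chi|^r(1+|x|)^{-d-1}\dx^dx<\infty$. The action itself is infinite on typical fields, but its change under a shift by $h\in\Sw$ is finite everywhere on $\Omega$:
\begin{equation}\label{Delta}
\Delta_h(\phi)=\phi(C^{-1}h)+\tfrac12(h,C^{-1}h)+\int\dx^dx\,\big[V(\chi+Kh)-V(\chi)\big].
\end{equation}
We define Gibbs states by their response to shifts, as is customary \cite{AKR}.

\begin{de}
A {\bf state} of the theory $(k,m,V)$ is a translation-invariant probability measure $\mu$ on $\Omega$ such that $\av{\chi(x)^r}<\infty$, $\av{\phi(f)^2}<\infty$ for $f\in\Sw$, and
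\begin{equation}\label{Gibbs}
\av{G(\phi-h)}=\av{G(\phi)\,\e^{-\Delta_h(\phi)}}
\end{equation}
for all $h\in\Sw$ and all bounded measurable $G$.
\end{de}
If $\phi(f)\in L^\nu(\mu)$ for all $f$, then $f\mapsto\phi(f)$ is continuous from $\Sw$ to $L^\nu(\mu)$ by the closed graph theorem. We use this without comment.

\begin{thm}\label{exist}
Every admissible theory has a state, obtained as a limit of its functional integrals on tori. If $V$ is convex, this state has finite moments of all orders.
\end{thm}

Nonlocal functional integrals of this type have a long history \cite{PS,Efimov}, and the proof uses standard tools.

{\it Proof.} Let $\mu_n$ be the normalized measure $\e^{-\int V(\chi)}\mu_{0,n}/Z_n$, where $\mu_{0,n}$ is the free measure on the torus of side $n\ge1$. We regard it as a measure on periodic distributions. The free variance of $\chi(x)$ is $n^{-d}\sum_pD(p)$, which is bounded in $n$. Jensen's inequality gives $Z_n\ge\e^{-cn^d}$. Since $V(y)\ge\frac v2y^r-c$, a second use of it gives
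\begin{equation}
\av{Y}_n\le\log\av{\e^Y}_n\le cn^d+\log\av{\e^{Y-\frac v2\int\chi^r}}_{0,n}.
\end{equation}
Take first $Y=\frac v2\int\chi^r$, and then $Y=\frac14\int(B\phi)^2$ with $|b|^2\le p^2+m^2$. In the second case we drop the $\chi^r$ term and do the Gaussian integral. We find
\begin{equation}\label{bounds}
\av{\chi(x)^r}_n\le c,\qquad\av{(B\phi)(x)^2}_n\le c+2n^{-d}\sum_p\frac{|b(p)|^2}{p^2+m^2},
\end{equation}
with $c$ independent of $n$ and $B$.

The choice $b=m(1+p^2)^{-d/2}$ yields $\av{\phi(f)^2}_n\le c\sup_p(1+p^2)^d|\hat f(p)|^2$. Hence the $\mu_n$ are tight in a Hilbert space of tempered distributions (a Hermite-Sobolev space of sufficiently negative order). Let $\mu$ be a weak limit along a subsequence. It is translation invariant and obeys the same bound.

Let $\eta_0$ be a smooth even cutoff of compact support, with $0\le\eta_0\le1$ and $\eta_0=1$ on the unit ball. Let $\chi_\Lambda$ be $\chi$ with its modes multiplied by $\eta_0(p/\Lambda)$. Young's inequality gives $\av{\chi_\Lambda^r}_n\le c$. Applying (\ref{bounds}) to $b=k\,(1-\eta_0(p/\Lambda))/\sup_{|p|\ge\Lambda}D^{1/2}$ gives
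\begin{equation}
\av{(\chi-\chi_\Lambda)^2}_n\le c\sup_{|p|\ge\Lambda}D(p)+2n^{-d}\sum_{|p|\ge\Lambda}D(p).
\end{equation}
This tends to zero as $\Lambda\to\infty$, uniformly in $n$. By H\"older's inequality so does $\av{|\chi-\chi_\Lambda|^{r-1}}_n$. Fatou's lemma then shows that $\chi_\Lambda$ is Cauchy in $L^{r-1}$ under $\mu$ as well, and that its limit $K\phi$ is a function with $\av{\chi^r}\le c$.

Now $\Delta_h$ has degree $r-1$ in $\chi$. If we replace $\chi$ by $\chi_\Lambda$ it becomes a continuous function of $\phi$, and the error is small in $L^1$, uniformly for the $\mu_n$ and for $\mu$. So the joint law of $\Delta_h$, $\Delta_{-h}$ and any finite set of $\phi(f_j)$ converges along the subsequence.

On the torus, the Cameron-Martin formula gives (\ref{Gibbs}) with the periodization $h_n$ of $h$ and the corresponding change of action $\Delta^n_h$. By (\ref{bounds}), $\av{|\Delta_h^n-\Delta_h|}_n\to0$. For a bounded Lipschitz function $G\ge0$ of finitely many $\phi(f_j)$ and for $\eta\in C_c^\infty(\R)$, the torus formula implies
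\begin{equation}
\av{G(\phi-h_n)\,\eta(-\Delta^n_{-h})}_n=\av{G(\phi)\,\eta(\Delta^n_h)\,\e^{-\Delta^n_h}}_n .
\end{equation}
Both integrands are bounded Lipschitz functions of variables which converge in law. Letting $n\to\infty$ and then $\eta\uparrow1$ proves (\ref{Gibbs}).

Finally, a log-concave weight does not increase the centred absolute moments of a linear functional of a Gaussian field \cite{BL}. For convex $V$ this bounds all moments of $\phi(f)$ uniformly in $n$. $\square$

The results below hold for every state, so uniqueness is not needed. We will use the Schwinger-Dyson equation in the following form, where $\partial_hG=\frac{\dx}{\dx s}G(\phi+sh)|_{s=0}$.

\begin{lem}\label{SD}
Let $h\in\Sw$. Let $G$ be bounded, and $C^1$ along the lines $\phi+sh$, with $\sup_{|s|\le1}|\partial_hG(\phi+sh)|$ integrable. Then
\begin{equation}
\av{\partial_hG}=\av{\beta_hG},\qquad\beta_h=\phi(C^{-1}h)+\int\dx^dx\ V'(\chi)\,Kh .
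\end{equation}
\end{lem}

{\it Proof.} The density $\rho_s=\e^{-\Delta_{-sh}}$ obeys $\partial_s\rho_s=\beta_h(\phi-sh)\rho_s$. By (\ref{Gibbs}), $\av{|\partial_s\rho_s|}=\av{|\beta_h|}<\infty$. Fubini's theorem and (\ref{Gibbs}) give
\begin{equation}
\av{G(\phi+sh)}-\av{G}=\int_0^s\dx s'\av{G\,\partial_{s'}\rho_{s'}}=\int_0^s\dx s'\av{G(\phi+s'h)\beta_h(\phi)}.
\end{equation}
Divide by $s$ and let $s\to0$, using dominated convergence. $\square$

\section{Linear Equivalence of Twisted Theories}

The isomorphism between two products (\ref{star}) can grow like a Gaussian in momentum. In this section we therefore allow symbols of arbitrary growth. They act on the dense subspace $\Zw\subset\Sw$ of functions with compactly supported Fourier transform.

\begin{de}
Two states $\mu$, $\tilde\mu$ are {\bf linearly equivalent} if there is a smooth nowhere vanishing symbol $\ell(p)=\overline{\ell(-p)}$, with operator $L$, such that the variables $\phi(L^Tf)$, $f\in\Zw$, have under $\mu$ the joint law which the $\phi(f)$ have under $\tilde\mu$.
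\end{de}

\begin{thm}\label{class}
Two admissible theories $(k,m,V)$ and $(\tilde k,\tilde m,\tilde V)$ have linearly equivalent states if and only if there are real constants $z\neq0$, $a$, $w_0$ with
\begin{equation}\label{cond}
\frac{z^2}{\tilde D(p)}=\frac1{D(p)}-a,\qquad\tilde V(zy)=V(y)+\frac a2y^2+w_0 .
\end{equation}
Two theories with form factors of the type $k_-$ have linearly equivalent states if and only if $\tilde\theta_j=\theta_j$ for all $j$, $\tilde m=m$, and $\tilde V(\pm y)-V(y)$ is constant for one choice of sign.
\end{thm}

{\it Proof.} Suppose $L$ is an equivalence. Pairings with $\Zw$ generate the Borel sets of $\Sw'$. Thus $L\phi$ is almost surely in $\tilde\Omega$, and $L$ is a measure isomorphism which turns the shift by $h\in\Zw$ into the shift by $Lh$. The densities in (\ref{Gibbs}) must agree:
\begin{equation}\label{agree}
\tilde\Delta_{sLh}(L\phi)=\Delta_{sh}(\phi).
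\end{equation}
For fixed $h$ this holds almost surely for all rational $s$. It is therefore an identity between polynomials in $s$.

Put $g=Kh$, and let $M$ have symbol $\rho=\tilde k\ell/k$. The top coefficients in (\ref{agree}) show that the degrees of $V$ and $\tilde V$ coincide and that $v\int g^r=\tilde v\int(Mg)^r$ for all $g\in\Zw$. By polarization,
\begin{equation}
\rho(p_1)\cdots\rho(p_r)=v/\tilde v\qquad\text{whenever }p_1+\cdots+p_r=0 .
\end{equation}
Let $z=\rho(0)$. Setting all but two, and then all but three, of the momenta to zero gives $|\rho(p)|^2=z^2$ and $\rho(p)\rho(q)=z\rho(p+q)$. So $M$ is $z$ times a translation. Since $\tilde\mu$ is translation invariant, we may take $M=z$, that is $\tilde KL\phi=z\chi$.

With $A=z^2\tilde D^{-1}-D^{-1}$ and $W(y)=\tilde V(zy)-V(y)$, equation (\ref{agree}) now reads
\begin{equation}
s\,\chi(Ag)+\frac{s^2}2(g,Ag)+\int\dx^dx\,\big[W(\chi+sg)-W(\chi)\big]=0 .
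\end{equation}
If $W$ had degree $j\ge3$, then $\int g^j$ would vanish for all $g\in\Zw$, which is false. So $W=w_0+w_1y+\frac a2y^2$. The coefficient of $s^2$ gives $A=-a$, and that of $s$ then gives $w_1=0$. This is (\ref{cond}).

Conversely, assume (\ref{cond}) and put $\ell=zk/\tilde k$. Then $\ell^2=(1-aD)(p^2+m^2)/(p^2+\tilde m^2)$ is positive and tends to $1$ at infinity. Hence $L$ and $L^{-1}$ are multipliers. Equation (\ref{agree}) holds identically, so $L$ maps states to states.

For $k_-$, the first equation of (\ref{cond}) becomes
\begin{equation}
z^2(p^2+\tilde m^2)\,\e^{\frac12p\cdot\tilde Qp}=(p^2+m^2)\,\e^{\frac12p\cdot Qp}-a .
\end{equation}
Its behaviour at large $p$ forces $\tilde Q=Q$ and $z^2=1$. It then says that $(\tilde m^2-m^2)\e^{\frac12p\cdot Qp}=-a$, so $\tilde m=m$ and $a=0$. $\square$

The Wick-Voros products with parameters $\theta_j$ thus leave a trace in the quantum theory which no change of mass, of couplings or of linear field variable can remove.

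\section{Inequivalence with the Moyal Theory at Every Coupling}

For $k=1$ the action (\ref{action}) is that of the commutative theory and needs ultraviolet renormalization. It is not admissible, so Theorem~\ref{class} does not apply to it. We separate it from the admissible theories by a property which does not depend on how it is renormalized.

Let $\Theta$ be the reflection $x_0\to-x_0$. A translation-invariant random field $\psi$ is \emph{reflection positive} if its law is $\Theta$-invariant and $\av{(\Theta F)F}\ge0$ for every real square-integrable function $F$ of the field in the region $x_0>0$. In the Hilbert space defined by this form, translation by $t\ge0$ acts as $\e^{-tH}$ with $H\ge0$ \cite[\S6.1]{GJ}. We need only the following consequence. If $G$ and $F$ are square integrable and depend on the field in $x_0<R$ and $x_0>R$ respectively, and $F_t$ is $F$ translated forward by $t$, then
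\begin{equation}\label{half}
t\mapsto\av{G\,F_t}\quad\text{extends to a bounded holomorphic function on }{\rm Re}\,t>0 .
\end{equation}
By reflection, the same holds with the two directions of $x_0$ exchanged.

We next specify the changes of variable that we allow.

\begin{de}\label{redef}
A {\bf redefinition} of the field in the state $\mu$ is a field with finite second moments of the form $\psi=L\phi+\mathcal N$. Here $L$ is any multiplier, and $\mathcal N$ is a finite sum of terms
\begin{equation}
B\,F(B_1\phi,\dots,B_J\phi).
\end{equation}
In each term $B$ is a multiplier and the $B_i$ are soft multipliers with Schwartz symbols. The function $F$ is $C^1$, with $|F(y)|+|\nabla F(y)|\le c(1+|y|)^\nu$ for some $\nu\ge1$ such that $\mu$ has moments of order $\nu$. Either $F$ is a polynomial or $B$ is soft.
\end{de}
The linear maps include $K={\rm T}^{-1}$.\footnote{For $k_-$, the map T itself does not produce a tempered field. If the linear space $K\Sw'$ had full measure, then by (\ref{Gibbs}) it would contain $\Sw$, and it does not.} For the $\lambda\phi^4$ theory of \cite{BM} and the state of Theorem~\ref{exist}, all moments are finite. In even dimensions one may then add to $L\phi$ any polynomial in $\chi$ and its derivatives.

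\begin{thm}\label{main}
Let $\mu$ be any state of an admissible theory.
\begin{itemize}
\item[(a)] If a redefinition $\psi$ is reflection positive, then $\partial_0\psi$ is a Gaussian field. If $\psi$ is also ergodic under translations of $x_0$, then $\psi$ is Gaussian.
\item[(b)] If the multiplier $L$ has a nowhere vanishing symbol, then $L\phi$ is not reflection positive. In particular neither $\phi$ nor $K\phi$ is.
\end{itemize}
\end{thm}

The idea is that softness makes certain correlation functions entire in $x_0$, while reflection positivity makes them bounded. They are then constant, and this turns out to be Stein's characterization of the Gaussian law \cite{Stein}. Part (a) is in the spirit of the criteria for generalized free fields in axiomatic field theory \cite{Baumann}, but it assumes neither locality nor Lorentz invariance.

{\it Proof of (a).} Take $f,g\in C_c^\infty(\R^d)$ supported in $|x_0|<R$, and let $f_t$ be $f$ translated by $t$ along $x_0$. Let $Y=\psi(g)$. Let $\Phi$ be a bounded function on $\R$ with bounded continuous derivative, and suppose that
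\begin{equation}\label{zero}
\av{\Phi'(Y)}=0 .
\end{equation}
We will show that $u(t)=\av{\psi(f_t)\,\Phi(Y)}$ is constant.

We first show that $u$ is entire. If $B'$ is soft, the Fourier transform of $B'f_t$ is $b'(p)\hat f(p)\e^{-ip_0t}$. Since
\begin{equation}
|p_0|\,|{\rm Im}\,t|-c|p_0|^{1+\delta}\le c'\,|{\rm Im}\,t|^{\gamma},\qquad\gamma=1+1/\delta,
\end{equation}
the map $t\mapsto B'f_t$ is entire with values in the complex Schwartz space, and each seminorm is at most $\exp[c(1+|t|)^\gamma]$. The same is true of the translates of the kernel of each $B_i$.

Apply Lemma~\ref{SD} to $G=\Phi(Y)$ and $h_t=CL^Tf_t$. Its hypothesis follows from the bound on $\nabla F$. We have $\phi(C^{-1}h_t)=(L\phi)(f_t)$. Writing $F(x)$ for $F(B_1\phi(x),\dots,B_J\phi(x))$, and summing over the terms of $\mathcal N$, we get
\begin{align}\label{four}
u(t)={}&(g,Lh_t)\av{\Phi'(Y)}-\int\dx^dx\,\av{\Phi(Y)V'(\chi(x))}(Kh_t)(x)\nonumber\\
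&+\sum\sum_i\int\dx^dx\,(B^Tg)(x)\av{\Phi'(Y)\,\partial_iF(x)}(B_ih_t)(x)\nonumber\\
&+\sum\int\dx^dx\,\av{\Phi(Y)F(x)}(B^Tf_t)(x).
\end{align}
The first term vanishes by (\ref{zero}). The expectations in the other terms are bounded functions of $x$, by translation invariance. In the second and third terms they are integrated against soft multipliers applied to $f_t$, so these terms are entire of finite order. The same is true of the last term when $B$ is soft.

When $F$ is a polynomial, we write the last term as $\int\dx^dx\,(B^Tf)(x)\av{\Phi(Y)F(x_0+t,\vec x)}$. Each $B_i\phi(x_0+t,\vec x)$ is entire of finite order in $t$ with values in $L^\nu(\mu)$, and its norm does not depend on $x$. H\"older's inequality gives the same conclusion. Hence $u$ is an entire function of finite order.

By (\ref{half}) and the identity theorem, $u$ is bounded on the two half-planes $|{\rm Re}\,t|>2R$. The Phragm\'en-Lindel\"of theorem bounds it on the strip $|{\rm Re}\,t|\le2R+1$ as well. By Liouville's theorem $u$ is constant.

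Put $X=\psi(\partial_0f)$. The equation $u'(0)=0$ says that $\av{X\Phi(Y)}=0$ whenever (\ref{zero}) holds. So the linear functional $\Phi\mapsto\av{X\Phi(Y)}$ is a multiple of $\Phi\mapsto\av{\Phi'(Y)}$. Taking $\Phi(y)=n\arctan(y/n)$ with $n\to\infty$ identifies the multiple as $\av{XY}$. Taking $\Phi=\cos$ and $\Phi=\sin$ then gives
\begin{equation}
\av{X\,\e^{i\psi(g)}}=i\av{X\psi(g)}\av{\e^{i\psi(g)}}.
\end{equation}
By continuity this holds for all $f,g\in\Sw$. With $g$ replaced by $g+s\,\partial_0f$ it is a differential equation in $s$, whose solution is
\begin{equation}\label{key}
\av{\e^{i\psi(g)+isX}}=\e^{-\frac12s^2\sigma^2-s\av{X\psi(g)}}\av{\e^{i\psi(g)}},\qquad\sigma^2=\av{X^2}.
\end{equation}
For $g=0$ this says that $X$ is a centred Gaussian variable. As $X$ is linear in $f$, the field $\partial_0\psi$ is Gaussian.

Finally, $f-f_t=\partial_0\int_0^tf_s\,\dx s$. Hence $\psi(f)-\tau^{-1}\int_0^\tau\psi(f_t)\,\dx t$ is Gaussian for each $\tau$. By the mean ergodic theorem it converges in $L^2$ to $\psi(f)$ minus its time-independent part. In the ergodic case that part is the constant $\av{\psi(f)}$. $\square$

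{\it Proof of (b).} Suppose that $\psi=L\phi$ is reflection positive, and fix $f\neq0$ in $\Sw$. Then $X=\phi(g_0)$ with $g_0=L^T\partial_0f\neq0$. The range $L^T\Sw$ contains $\Zw$, so by continuity (\ref{key}) holds with $\psi(g)$ replaced by $\phi(g)$, for every $g\in\Sw$.

Define $\xi\in\Sw'$ by $\xi(g)=\av{X\phi(g)}$. The function $K\xi(x)=\av{X\chi(x)}$ is bounded, so $\xi\in\Omega$. Since $X$ is Gaussian, we can continue (\ref{key}) to imaginary $s$. This gives
\begin{equation}\label{shift}
\av{G(\phi-s\xi)}=\av{G(\phi)\,\e^{-sX-\frac12s^2\sigma^2}}
\end{equation}
for $G=\e^{i\phi(g)}$, and hence for all bounded measurable $G$.

We can now compute the density of the shift by $s\xi+h$, with $h\in\Sw$, by applying (\ref{Gibbs}) and (\ref{shift}) in either order. The two answers must agree, so almost surely
\begin{equation}\label{cocycle}
\Delta_h(\phi+s\xi)-\Delta_h(\phi)=s\,[X(\phi+h)-X(\phi)]=s\,(g_0,h).
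\end{equation}
Taking $s$ rational, we see that this is an identity between polynomials in $s$. By (\ref{Delta}), the coefficient of $s^{r-1}$ on the left is $rv\int(K\xi)^{r-1}Kh$. Since $r-1>1$, it vanishes for every $h$. The space $K\Sw$ contains $\Zw$ and is dense, so $K\xi=0$, and therefore $\xi=0$. But then (\ref{cocycle}) gives $(g_0,h)=0$ for all $h$, which contradicts $g_0\neq0$. $\square$

We can now compare the two planes. The renormalized $\phi^4$ measures in two and three dimensions are translation invariant and reflection positive \cite{GJ,GH}. In any dimension, a translation-invariant continuum limit of the nearest-neighbour lattice theory inherits reflection positivity. These are the Moyal theories. By Theorem~\ref{main}(b), none of them is the image of a state of the $k_-$ theory under a multiplier with nowhere vanishing symbol. This holds whatever masses and couplings are chosen on the two sides.

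At small positive coupling, the Moyal theories in two and three dimensions are also known to cluster and to be non-Gaussian \cite{GJS,FO}. By Theorem~\ref{main}(a), no redefinition in the sense of Definition~\ref{redef}, linear or not, turns any Wick-Voros state into one of them. The same applies to every other clustering, non-Gaussian, reflection positive field.\footnote{The coordinate $x_0$ is a noncommuting one. In odd dimensions one may prefer to call the commuting coordinate time. The conclusion is unchanged, because the Moyal measures are reflection positive in every coordinate direction.}

\section{The Opposite Sign of the Symmetric Twist}\label{sec:plus}

For $k_+$ the propagator $D$ grows like a Gaussian and the tadpole diverges faster than any power. It was suggested in \cite{BM} that the theory with this sign may lack a proper definition. We show that, for convex bare actions, removing a lattice cutoff never gives an interacting theory.

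Let $d$ be even, so that $Q>0$. On a fixed torus take a lattice with $n^d$ sites, $n$ odd, and cell volume $\omega$. Put $(f,g)=\omega\sum_xf_xg_x$. In terms of $\chi=K\phi$ the action is
\begin{equation}\label{lattice}
S_n=\tfrac12(\chi,A_n\chi)+\omega\sum_xV_n(\chi_x),\qquad A_n(p)=(p^2+m_n^2)\,\e^{-\frac12p\cdot Qp},\qquad V_n(y)=\frac{\lambda_n}4y^4+\frac{\kappa_n}2y^2,
\end{equation}
with $p$ in the Brillouin zone. Convergence of fields will mean convergence in law of every finite set of Fourier modes.

\begin{thm}\label{triv}
Let $m_n\ge m>0$, $\lambda_n>0$ and $\kappa_n\ge0$ depend on $n$ in any way, and let $L_n$ be any real translation-invariant linear maps on the lattice. Then every limit of $L_n\chi$ as $n\to\infty$ is Gaussian. If the parameters do not depend on $n$, then $\chi$ and $\phi$ tend to zero.
\end{thm}

{\it Proof.} It suffices to find, within any subsequence, a further subsequence and constants $z_n$ such that $z_n\chi$ tends to a Gaussian field with nondegenerate modes. Indeed, if $L_n\chi$ converges, then $\ell_n(p)/z_n$ is bounded for each $p$. It converges along a subsequence, and so the limit of $L_n\chi$ is Gaussian.

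Rescale $\chi$ so that $A_n$ is divided by $1+m_n^2$. This multiplies $\lambda_n$ and $\kappa_n$ by positive factors. We may then assume that $A_n(p)\to A(p)>0$ for each $p$, and we have $A_n(p)\le(1+p^2)\e^{-\frac12p\cdot Qp}$.

Let $s_n/\omega$ be the variance of the single-site law proportional to $\e^{-\omega V_n(y)}\dx y$. Integration by parts in this law gives
\begin{equation}\label{sn}
1=\omega\av{\lambda_ny^4+\kappa_ny^2}\ge\lambda_ns_n^2/\omega+\kappa_ns_n .
\end{equation}
We may assume that $s_n\to s\in[0,\infty]$.

Suppose first that $s<\infty$, and put $\zeta=\chi/\sqrt{s_n}$. The single-site laws are even and log-concave, so their kurtosis is bounded. By Lyapunov's central limit theorem, $\zeta$ tends to white noise under their product. The full measure has the additional weight $\exp[-\frac12s_n(\zeta,A_n\zeta)]\le1$. The modes with $|p|>\Lambda$ contribute to $(\zeta,A_n\zeta)$ a nonnegative term whose mean under the product measure is $\sum_{|p|>\Lambda}A_n(p)$. This is small for large $\Lambda$, uniformly in $n$. So the weight passes to the limit, and $\zeta$ tends to the Gaussian field with covariance $1/(1+sA(p))$. For fixed parameters, (\ref{sn}) gives $s_n\to0$, which proves the last claim.

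Suppose now that $s=\infty$. Then (\ref{sn}) gives $\kappa_n\to0$ and $\lambda_n/\omega\to0$. In the full measure $\av{\chi_x\,\partial S_n/\partial\chi_x}=1$. Summing over $x$ and using translation invariance and $A_n\ge0$, we get $\omega\lambda_n\av{\chi_x^4}\le1$. Hence
\begin{equation}
a_n=\av{V_n''(\chi_x)}\le\kappa_n+3(\lambda_n/\omega)^{1/2}\to0 .
\end{equation}
For a real trigonometric polynomial $f$, let $U=(A_nf,\chi)$ and $W=(f,V_n'(\chi))$, so that $U+W=\partial_fS_n$. Integration by parts gives
\begin{equation}
\av{(U+W)^2}=(f,A_nf)+a_n(f,f),\qquad\av{(U+W)U}=(f,A_nf).
\end{equation}
The Brascamp-Lieb inequality \cite{BL} gives $\av{U^2}\le(f,A_nf)$. Combining these three relations, $\av{W^2}\le a_n(f,f)\to0$. One more integration by parts gives
\begin{equation}
\frac{\dx}{\dx t}\av{\e^{itU}}=-t\,(f,A_nf)\av{\e^{itU}}-i\av{W\e^{itU}}.
\end{equation}
The last term tends to zero uniformly in $t$. So $U$ tends to a centred Gaussian variable of variance $(f,Af)$, and $\chi$ tends to the Gaussian field with covariance $1/A(p)$. $\square$

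\section{Final Remarks}

The two signs of the Wick-Voros twist fail to reproduce the Moyal theory for different reasons. With the damped factor an interacting theory exists at every coupling and remembers each $\theta_j$, but it is not reflection positive. With the growing factor the interaction disappears in the continuum limit of every convex action (\ref{lattice}). Theorems~\ref{exist}--\ref{main} use only admissibility, so they also apply to nonlocal scalar theories with soft form factors which have nothing to do with (\ref{CR}).

Our results have the following limits. They concern Euclidean correlation functions for the prescription of \cite{BM}, and not the non-unitary dressing of \cite{BIMM}. They exclude the reconstruction of a Hilbert space and a positive Hamiltonian generating $x_0$-translations from these functions. They do not exclude an $S$-matrix defined by another continuation and unitary order by order, as in \cite{AE}. Some restriction on redefinitions is unavoidable, since all standard probability spaces without atoms are isomorphic, but Definition~\ref{redef} does not cover nonlinear functions of the unsmeared field. We have not treated matrices $\theta_{\mu\nu}$ with a kernel of dimension two or more, for which ultraviolet divergences remain. For $k_+$, odd dimensions and the case $\kappa_n<0$, in which the high modes are classically unstable, are left open.

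\end{document}
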